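# All but one component of a feedback ring can be sub-Poissonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a feedback ring, each molecular species is degraded linearly and is produced at a rate set by the preceding species. Yan, Hilfinger, Vinnicombe, and Paulsson conjectured in 2019 that at most one component of such a ring can fluctuate below the Poisson level, whatever the rate functions and lifetimes. We show that this ring conjecture is *false* for every ring size $N\ge3$. Given any lifetimes $\tau_1,\dots,\tau_{N-1}$, we construct rings with bounded production rates in which the first $N-1$ stationary Fano factors are all $O(\tau_N\log(1/\tau_N))$ as $\tau_N\to0$. Since they cannot all $N$ lie below one, the largest possible number of sub-Poissonian components is exactly $N-1$. We also prove that the rate is optimal up to the logarithm. The proof combines the cancellation of stationary information flows with the fact that a component of lifetime $\tau$ absorbs information at rate at most $1/\tau$.

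---

Molecules are made and destroyed one at a time, so their copy numbers fluctuate even in a constant environment. Feedback can reduce these fluctuations, but the species that carry the feedback are themselves random, and this limits what control can achieve [1]. It is then natural to ask how many components of a network can be made precise together, and whether the answer depends on the wiring.

A species produced at a constant rate and degraded linearly has a Poisson stationary law. We therefore measure the fluctuations of component $i$ by its stationary Fano factor
$$F_i=\frac{\operatorname{Var}_\pi(X_i)}{\mathbb E_\pi[X_i]},$$
and call the component sub-Poissonian if $F_i<1$.

Yan, Hilfinger, Vinnicombe, and Paulsson made two conjectures about networks whose components regulate one another's production [2]. The first says that no such network has all of its components sub-Poissonian. For unit births, Ripsman, Kell, and Hilfinger [3] and Anderson [4] proved it in the form
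$$\sum_{i=1}^N\frac{F_i-1}{\tau_i}\ge0,\tag{1}$$
where $\tau_i$ is the lifetime of species $i$. Anderson then extended the tradeoff to geometric bursts and showed that it fails for some other burst laws [5].

The second conjecture concerns rings $X_1\to X_2\to\cdots\to X_N\to X_1$. It says that suppressing one component of a ring raises the fluctuations of *all* the others, so that
$$\text{at most one index } i \text{ has } F_i<1.\tag{2}$$
For $N=2$ this follows from (1). For larger rings it has been supported by extensive simulations of small systems [2], and its proof is posed as an open problem in Ref. [3]. Networks with a globally consistent sign structure satisfy it, because they have no sub-Poissonian component at all [4,5].

We show that (2) fails as strongly as (1) permits. In a ring of any size $N\ge3$, all components but one can have arbitrarily small Fano factors simultaneously. We also determine, up to a logarithm, how short-lived the remaining component must be.

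*Model and assumptions.—* Let $X$ be the continuous-time Markov chain on $\mathbb Z_{\ge0}^N$ with transitions
$$X_i\to X_i+1\ \text{ at rate } f_i(X_{i-1}),\qquad X_i\to X_i-1\ \text{ at rate } X_i/\tau_i ,$$
where $f_i\ge0$ and indices are taken modulo $N$. We call the ring *admissible* if it satisfies the standing hypotheses of Refs. [4,5]:

- the chain is irreducible and has a stationary law $\pi$ with finite second moments;
- each $\mathbb E_\pi[f_i]$ is finite and positive;
- the total jump rate grows at most linearly.

*Counterexamples of every size.—* Our main result is the following.

**Theorem 1 (Suppression of all but one component).** *Fix $N\ge3$ and $\tau_1,\dots,\tau_{N-1}>0$. There is a constant $C$ such that, for every sufficiently small $\tau_N$, some admissible ring with these lifetimes and bounded production rates satisfies*
$$F_j\le C\,\tau_N\log(1/\tau_N),\qquad j=1,\dots,N-1 .$$

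In particular, (2) is false for every $N\ge3$. By (1), the number $N-1$ cannot be increased.

*An information-flow limit.—* The next theorem shows that the short lifetime is necessary.

**Theorem 2 (Limits on joint suppression).** *Consider an admissible ring with $N\ge3$, and put $R=\sum_l1/\tau_l$. For every set $S$ of components,*
$$\sum_{j\in S}\frac{1-F_j}{\tau_j}\le\sum_{l\notin S}\frac1{\tau_l}.\tag{3}$$
*Moreover, for every $i$,*
$$\max(F_i,F_{i+1})\ge\frac1{1616\,R\,\max(\tau_i,\tau_{i+1})}.\tag{4}$$

Together, the theorems give
$$c\,\tau_N\le\inf_{f_1,\dots,f_N}\ \max_{j<N}F_j\le C\,\tau_N\log(1/\tau_N)\qquad(\tau_N\to0),\tag{5}$$
where the infimum is over admissible rings and $c,C>0$ depend on $\tau_1,\dots,\tau_{N-1}$.

*Proof mechanism.—* We start from the idea behind Refs. [3–5]. Each component has a stationary information flow $\dot I_i$, in the sense of Ref. [6]. These flows sum to zero, and each can be estimated by the log-sum inequality and a cut balance. We apply the cut balance inside the logarithm and obtain
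$$\tau_i\dot I_i\le1-D_i ,$$
where $D_i\ge0$ is a discrete Fisher information of the law of $X_i$. Thus a narrowly distributed component must export information, while no component can absorb it faster than $1/\tau_i$. This leads to Theorem 2. A related bound on the information needed for control appears in Ref. [7].

The same accounting suggests the counterexample. The only budget that appears is $\sum_l1/\tau_l$, and one fast component can supply nearly all of it. The difficulty is to deliver the information to that component along a single chain of quiet ones.

Near their means, $X_1,\dots,X_{N-1}$ behave as integrators. We couple them through a function with a dead zone and let the relaxation of $X_N$ serve as a timer. The timer ramps $X_1$ slowly until a cascade of threshold crossings reaches $X_{N-1}$. At that instant every integrator is close to its threshold, wherever it started. The uncertainty in their positions has been moved into the reading of the timer, and restarting the timer erases it. The timer then plays a fixed input that recenters the chain, and the process repeats on a scale far below the Poisson width.

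The use of a timer where static output feedback fails is familiar from hybrid control [8]. To pass to the jump process we use a fluid limit [9] and compare escape and return times, in the manner of Ref. [10].

*Discussion.—* Ring topology alone places no restriction on the number of sub-Poissonian components beyond (1). Inequality (3) shows what remains of the conjecture: two components can be appreciably suppressed together only if the others turn over fast enough. The construction runs along a small nonlinear cycle, so a linearization about a fixed point does not detect it.

Three questions are not settled here. We do not know whether the logarithm in (5) is needed. Our rate functions are nonmonotone, as the conjecture allows, and (2) may still hold when every $f_i$ is monotone. It may also hold when all lifetimes are equal.

---

# Supplemental Material: Proofs and Details

Section S1 proves Theorem 2. Section S2 constructs a deterministic ring with a trapping cycle. Section S3 defines the corresponding jump process and proves Theorem 1.

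## S1. Proof of the information-flow limit

### S1.1 Stationary identities

Fix $i$. Let $p_\ell=\pi(X_i=\ell)$, let $\pi_\ell$ be the conditional law of the other coordinates given $X_i=\ell$, and let $\bar f(\ell)=\mathbb E_\pi[f_i\mid X_i=\ell]$. Writing a state as $(\ell,v)$, define
$$\dot I_i=\sum_{\ell,v}\pi(\ell,v)\left[f_i(v)\log\frac{\pi_{\ell+1}(v)}{\pi_\ell(v)}+\frac{\ell}{\tau_i}\log\frac{\pi_{\ell-1}(v)}{\pi_\ell(v)}\right],$$
with the second term omitted at $\ell=0$.

The following facts are proved under our hypotheses in Refs. [4,5], following Ref. [3]. The series converges absolutely, $0<\bar f(\ell)<\infty$, and $\mathbb E_\pi[X_i]=\tau_i\mathbb E_\pi[f_i]$. The flows satisfy
$$\sum_i\dot I_i=0,\qquad \dot I_i\le\frac{F_i-1}{\tau_i},\tag{S1}$$
and the cut balance holds:
$$J_\ell:=p_\ell\bar f(\ell)=\frac{(\ell+1)p_{\ell+1}}{\tau_i}.\tag{S2}$$
Finally, by the log-sum inequality, at each level $\ell$ the death terms sum to at most zero and the birth terms sum to at most
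$$J_\ell\log\frac{\bar f(\ell+1)}{\bar f(\ell)}.\tag{S3}$$

### S1.2 The rate at which a component can absorb information

Put
$$D_i=\sum_{\ell\ge0}(\ell+1)\left(\sqrt{p_\ell}-\sqrt{p_{\ell+1}}\right)^2 .$$

**Lemma S1 (Absorption bound).** *For every $i$, $\tau_i\dot I_i\le1-D_i$. Consequently $D_i\le\tau_iR$.*

*Proof.* By (S2), the expression (S3) equals
$$J_\ell\log\frac{J_{\ell+1}}{J_\ell}+J_\ell\log\frac{p_\ell}{p_{\ell+1}} .$$
Apply $\log r\le r-1$ to the first term and $\log r\le2(\sqrt r-1)$ to the second. This gives the upper bound
$$J_{\ell+1}-J_\ell+\frac{\ell+1}{\tau_i}\left[p_\ell-p_{\ell+1}-\left(\sqrt{p_\ell}-\sqrt{p_{\ell+1}}\right)^2\right].$$
All these series converge absolutely because the mean is finite. We have $\sum_\ell(J_{\ell+1}-J_\ell)=-J_0\le0$ and $\sum_\ell(\ell+1)(p_\ell-p_{\ell+1})=1$, which proves the first claim. Summing over components and using (S1) gives $\sum_iD_i/\tau_i\le R$. ∎

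The next lemma is an inequality of Cramér–Rao type.

**Lemma S2.** *If $X_i$ has stationary mean $m$ and variance $\nu$, then*
$$\frac{\nu+1}{m}\ge\frac1{16\,\tau_iR}.$$

*Proof.* If $\sqrt\nu>m/2$, then $(\nu+1)/m\ge2\sqrt\nu/m>1$, which suffices because $\tau_iR\ge1$. So assume $\sqrt\nu\le m/2$.

For $x\ge0$ let $G(x)=x(x-m)/\max(x,m)$. Then $G(0)=0$, and $G'(x)=1-2(m-x)_+/m$ is nondecreasing. Since $2\,\mathbb E(m-X_i)_+\le\sqrt\nu$,
$$\sum_\ell G(\ell+1)(p_\ell-p_{\ell+1})=\mathbb E[G(X_i+1)-G(X_i)]\ge1-\frac{\sqrt\nu}m\ge\frac12 .$$
Also $G(x)^2/x\le(x-m)^2/m$. By Cauchy–Schwarz, the square of the left side is at most
$$D_i\sum_\ell\frac{(\ell+1-m)^2}{m}\,2(p_\ell+p_{\ell+1})\le D_i\,\frac{4\nu+2}{m}.$$
Hence $(\nu+1)/m\ge1/(16D_i)$, and Lemma S1 applies. ∎

### S1.3 Adjacent components and proof of Theorem 2

The ring structure is used to replace $\nu+1$ by $\nu$.

**Lemma S3 (Neighbors are not both nearly constant).** *If $X_i$ and $X_{i+1}$ both have mean greater than $1/2$, then at least one of them has variance greater than $1/100$.*

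*Proof.* Write $Y=X_i$ and $Y'=X_{i+1}$, and suppose that both variances are at most $1/100$. Let $a,b\ge1$ be integers nearest to the two means. By Chebyshev's inequality, $\pi(Y\ne a)$ and $\pi(Y'\ne b)$ are at most $\epsilon:=1/25$.

Put $\alpha=a/\tau_i$ and $\beta=b/\tau_{i+1}$. The mean birth rate of $Y'$ is $\mathbb E[Y']/\tau_{i+1}\le3\beta/2$. In particular, $f_{i+1}(a)\le2\beta$.

We balance the stationary flux through the set $\{Y=a,\ Y'=b-1\}$, whose probability is at most $\epsilon$. Deaths of $Y'$ give an inflow of at least $\beta(1-2\epsilon)$. Births of $Y'$, deaths of $Y'$, and deaths of $Y$ give outflows of at most $2\beta\epsilon$, $\beta\epsilon$, and $\alpha\epsilon$. By (S2), births of $Y$ give an outflow of at most $(a+1)\pi(Y=a+1)/\tau_i\le2\alpha\epsilon$. Therefore $\beta(1-5\epsilon)\le3\alpha\epsilon$, that is,
$$\beta\le0.15\,\alpha .$$

Now let $t=1/\alpha$. Couple the stationary chain with a chain that has the same initial state but no births of $Y'$. They agree on $[0,t]$ except with probability at most $3\beta t/2\le0.225$.

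In the modified chain no production rate depends on $Y$. Given an initial state with $Y(0)=a$, the count $Y(t)$ is thus the sum of a $\mathrm{Binomial}(a,e^{-1/a})$ number of survivors and an independent number of new molecules. This binomial law gives mass $e^{-1}$ to $a$, so none of its atoms exceeds $1-e^{-1}$. The same is then true of the sum. For the stationary chain we obtain
$$0.92=1-2\epsilon\le\mathbb P\big(Y(0)=Y(t)=a\big)\le1-e^{-1}+0.225<0.86,$$
a contradiction. ∎

*Proof of Theorem 2.* By (S1) and Lemma S1,
$$\sum_{j\in S}\frac{1-F_j}{\tau_j}\le-\sum_{j\in S}\dot I_j=\sum_{l\notin S}\dot I_l\le\sum_{l\notin S}\frac1{\tau_l},$$
which is (3).

If $X_i$ or $X_{i+1}$ has mean $m\le1/2$, then its variance is at least $m-m^2$. Its Fano factor is at least $1/2$, and (4) holds. Otherwise, by Lemma S3, one of the two has variance $\nu>1/100$. Then $\nu\ge(\nu+1)/101$, and Lemma S2 gives (4). ∎

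## S2. A deterministic ring with a trapping cycle

Put $n=N-1$ and $k=N-2\ge1$. Distances between states are measured in the maximum norm. We study the system
$$\dot x_1=u(z),\qquad \dot x_j=\phi(x_{j-1})\quad(2\le j\le n),\qquad \dot z=g(x_n)-z .\tag{S4}$$
The function $\phi$ is odd, and
$$\phi(x)=\begin{cases}0,&0\le x\le1,\\ x-1,&1\le x\le3,\\ 8-2x,&3\le x\le4,\\ 0,&x\ge4,\end{cases}\qquad g(x)=\begin{cases}-1,&x\le-\varepsilon\text{ or }x\ge4,\\ x/\varepsilon,&|x|\le\varepsilon,\\ 1,&\varepsilon\le x\le3,\\ 7-2x,&3\le x\le4.\end{cases}$$
The number $\varepsilon$ and the odd function $u$ are chosen below. While $|x_n|\le3$, the system is symmetric under $(x,z)\mapsto(-x,-z)$.

### S2.1 The recentering input

**Lemma S4.** *There exist $t_0>0$, $\gamma\in(0,1/4]$, and a Lipschitz function $a$ supported in $[0,t_0]$, with $|a|\le2$, having the following property. Every solution of*
$$\dot x_1=a(t),\qquad\dot x_j=\phi(x_{j-1})\quad(2\le j\le n)$$
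*that starts within $\gamma$ of $(1,\dots,1,0)$ satisfies $\max_j|x_j|\le3$ and $x_k>-1$ on $[0,t_0]$, and ends within $1/4$ of $(0,\dots,0,1)$.*

*Proof.* For $j\le n$ and $1\le|d|\le2$ we construct a piecewise constant input $O_j(d)$, bounded by $2$ and of duration at most $6^{j-1}$. When started with $x_1=\dots=x_{j-1}=0$, it keeps those coordinates in $[-2,2]$, returns them to zero, and changes $x_j$ monotonically by $d$.

For $O_1(d)$, apply the constant input $d$ for one unit of time. To construct $O_{j+1}(d)$ for $d>0$, put $\eta=1/(2\cdot6^{j-1})$. Apply $O_j(1+\eta)$, then zero input for a time $t$, then $O_j(-1-\eta)$. Throughout, $x_j\in[0,1+\eta]$. So $x_{j+1}$ is nondecreasing and gains $I+\eta t$, where $0\le I\le2\cdot6^{j-1}\eta=1$ does not depend on $t$. The choice $t=(d-I)/\eta\le4\cdot6^{j-1}$ completes the step. For $d<0$, reverse the sign of the input.

Starting from $(1,\dots,1,0)$, apply $O_1(-1),\dots,O_k(-1),O_n(1)$ in this order. During $O_j(-1)$ the coordinates after $x_j$ do not move, since $\phi=0$ on $[0,1]$. The trajectory stays in $[-2,2]^n$, has $x_k\ge0$, and ends at $(0,\dots,0,1)$.

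Approximate this input in $L^1$ by a Lipschitz function $a$ supported in the same interval, with $|a|\le2$. By Gronwall's inequality the trajectory depends continuously on the input and on the initial point, and the lemma follows. ∎

### S2.2 The timer

Let $\delta,V\in(0,1/4]$, and put
$$t_d=1+\log(2/\delta),\qquad\beta=6V^{2^{-k}},\qquad h=V/64,\qquad\varepsilon=V^2/4096 .$$
Choose first $\delta$ and then $V$ so small that
$$(1+t_d)^k(\beta+2h+2\delta)<\gamma .\tag{S5}$$
This is possible because $\delta(1+t_d)^k\to0$ as $\delta\to0$.

Let $t_1=t_0+3+4/V$. Define the Lipschitz function $\bar a$ on $\mathbb R$ as follows. It equals $a$ on $(-\infty,t_0+1]$, equals $-V$ on $[t_0+2,t_1-1]$, vanishes on $[t_1,\infty)$, and is linear on the two remaining intervals. For $|z|<1$ set
$$\theta(z)=\log\frac{\delta}{1-|z|},\qquad u(z)=\operatorname{sign}(z)\,\bar a(\theta(z)),$$
and set $u(z)=0$ for $|z|\ge1$.

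Then $u$ is odd and Lipschitz, and $|u|\le2$. It vanishes for $|z|\le1-\delta$ and for $|z|\ge1-\delta_0$, where $\delta_0=\delta e^{-t_1}$. Whenever $g(x_n)=\operatorname{sign}(z)$, the timer reading $\theta(z)$ increases at unit speed.

Define
$$U_+=\left\{\max_{j\le k}|x_j|\le\tfrac12,\ \ |x_n-1|\le\tfrac12,\ \ 0<z<1,\ \ \theta(z)\in[t_0,t_0+1]\right\}.$$
Let $U_+^0$ be the subset on which both bounds $\frac12$ are replaced by $\frac14$ and $\theta(z)=t_0+\frac12$. It is a compact subset of the interior of $U_+$. Put $U_-=-U_+$ and $U_-^0=-U_+^0$.

A *launch state* is a state with
$$x_j\in[1-2V,1]\ \ (j<k),\qquad x_k\in[1+\tfrac V2,1+2V],\qquad x_n\le-1,\qquad z\in[-1,-1+\delta_0].$$

**Proposition S1 (Trapping cycle).** *There is $t_2<\infty$ such that the following hold for (S4).*

*(i) A solution starting in $U_\mp$ lies in $U_\pm^0$ at some time in $[1,t_2]$, and satisfies $\max_j|x_j|\le3$ until then.*

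*(ii) A solution starting at a launch state reaches $U_+^0$ by time $t_2+2|x_n(0)|/V$.*

*Proof.* Call a state *armed* if
$$x_n=-\varepsilon,\qquad -1\le z\le-1+\delta,\qquad\max_{j\le k}|x_j-1|\le\beta,\qquad x_k\ge1+V/16 .$$
From a launch state, $x_1,\dots,x_k$ remain constant and $x_n$ rises at speed at least $V/2$. So the state becomes armed by time $2|x_n(0)|/V$. By symmetry, it remains to show that $U_-$ leads to an armed state and that an armed state leads to $U_+^0$.

*Step 1: from $U_-$ to an armed state.* Let $t_*$ be the first time at which $x_n=-\varepsilon$ or some $x_j$, $j\le k$, equals $2$. Before $t_*$ we have $g=-1$. Hence $0\le\dot x_1\le V$, with $\dot x_1=V$ at times in $[2,4/V]$. It follows that $t_*<4/V$.

On $[0,t_*]$ every $x_j$ is nondecreasing and increases by less than $3$. Put $\xi_0=V$ and $\xi_j=(x_j-1)_+$ for $1\le j\le k$. Then $\dot x_j\le\xi_{j-1}(t_*)$ and $\dot x_{j+1}=\xi_j$, so
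$$\frac{d}{dt}\frac{\xi_j^2}{2}=\xi_j\dot x_j\le\xi_{j-1}(t_*)\,\dot x_{j+1}.$$
Integrating gives $\xi_j(t_*)^2\le6\xi_{j-1}(t_*)$. By induction,
$$\xi_j(t_*)\le6V^{2^{-j}}\le\beta<1 .$$
Thus no $x_j$ reaches $2$, and $x_n(t_*)=-\varepsilon$.

The coordinate $x_n$ has risen by at least $1/4$ in time less than $4/V$, so $\xi_k(t_*)\ge V/16$. For $j\ge2$, the coordinate $x_j$ can have moved only if $x_{j-1}$ has exceeded $1$. Hence $x_j(t_*)\in[1,1+\beta]$ for all $j\le k$, and the state is armed.

*Step 2: the timer restarts.* Start from an armed state at time zero. We follow the solution until $z=1-\delta$ or until $x$ is at distance $\gamma$ from $(1,\dots,1,0)$, whichever happens first. Up to this time $x_2,\dots,x_n$ are nondecreasing.

On $[0,h]$ the coordinate $x_1$ changes by at most $2h=V/32$. So $x_k\ge1+V/32$ there, whether $k=1$ or $k\ge2$. Since $hV/32=2\varepsilon$, we have $x_n\ge\varepsilon$ from time $h$ on. Also $z(h)\le-1+\delta+2h<0$.

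After time $h$ we have $\dot z=1-z$. Therefore $z$ spends at most a further time $\delta$ in $[-1,-1+\delta]$, and it reaches $1-\delta$ at a time in $[1,t_d]$. Before then, $u(z)\ne0$ for a total time of at most $h+\delta$.

Let $e_j=\sup|x_j-1|$ for $j\le k$ and $e_n=\sup|x_n|$, the suprema being over the interval considered. Since $|\phi(x)|\le|x-1|$ for $x\ge0$, and $\varepsilon\le\beta$,
$$e_1\le\beta+2h+2\delta,\qquad e_{j+1}\le\beta+t_de_j .$$
By (S5), every $e_j$ is less than $\gamma$. So $z$ reaches $1-\delta$ first. At that moment $\theta=0$, $x_n\ge\varepsilon$, and $x$ is within $\gamma$ of $(1,\dots,1,0)$.

*Step 3: recentering.* Along the solution given by Lemma S4 we have $x_k>-1$. So $x_n$ is nondecreasing and stays in $[\varepsilon,3]$, where $g=1$. Then $\theta$ increases at unit speed and $u(z)=a(\theta)$, so this is the solution of (S4). When $\theta=t_0$, the vector $x$ is within $1/4$ of $(0,\dots,0,1)$. It does not move while $\theta\in[t_0,t_0+\frac12]$, and the state then lies in $U_+^0$.

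We may take $t_2=4/V+t_d+t_0+1$. ∎

## S3. Proof of suppression in all but one component

### S3.1 The stochastic ring

Rescaling time does not change $\pi$, so we take $\tau_N=1$. Put $T=\min_{j\le n}\tau_j$. Then $T\le\tau_j\le\rho T$ for $j\le n$, with $\rho$ fixed, and we must achieve $F_j=O(T^{-1}\log T)$ as $T\to\infty$.

Let $w=K\log T$, where $K\ge1$ is chosen at the end. *All constants below are independent of $K$ and $T$*, although the meaning of "large $T$" may depend on $K$. Set
$$x_j=\frac{X_j-4w\tau_j}{w}\quad(j\le n),\qquad z=\frac{X_N}{w}-1 .$$
With $b_1=u(z)$ and $b_j=\phi(x_{j-1})$ for $2\le j\le n$, the production rates are
$$f_j=w(4+b_j)\quad(j\le n),\qquad f_N=w\,(1+g(x_n)).\tag{S6}$$
Each depends only on the preceding component. Moreover, $2w\le f_j\le6w$ for $j\le n$, and $0\le f_N\le2w$.

The chain is irreducible. Indeed, every state leads to the origin by deaths. From the origin, one can raise $X_n$ until $f_N>0$, produce any required number of $X_N$, and then adjust $X_1,\dots,X_n$.

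The chain is dominated by independent immigration–death processes. It therefore has a stationary law $\pi$, under which $X_j$ is stochastically smaller than $\mathrm{Poisson}(6w\tau_j)$ for $j\le n$, and $X_N$ is stochastically smaller than $\mathrm{Poisson}(2w)$. Hence the ring is admissible.

Note that $x_j\ge-4\tau_j$ always. Let
$$\mathcal K=\{x_j\le4\tau_j\ (j\le n),\ z\le3\},$$
and let $\mathcal K'$ be the same set with $5\tau_j$ in place of $4\tau_j$. Chernoff's bound for the Poisson law gives, for large $T$,
$$\pi(\mathcal K^c)\le Ne^{-w/4},\qquad\mathbb E_\pi[x_j^4]\le CT^4 .\tag{S7}$$

### S3.2 Fluid approximation and change of measure

Let $s_1,\dots,s_n$ be deterministic, piecewise constant functions of time with $|s_j|\le1$. The *tilted chain* has production rates $f_j+ws_j$ for $j\le n$. It satisfies
$$dx_j=\Big(b_j-\frac{x_j}{\tau_j}+s_j\Big)dt+dM_j,\qquad dz=(g(x_n)-z)\,dt+dM_N,\tag{S8}$$
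where the $M_j$ are martingales with jumps $\pm1/w$. The *fluid path* is the solution of (S8) with the martingales deleted and the same initial state. The original chain is the case $s=0$.

**Lemma S5.** *(a) Given $t,\eta>0$, there is $c>0$ such that the following holds for large $T$, every tilt, and every initial state in $\mathcal K'$. With probability at least $1-2Ne^{-cw}$, the tilted chain stays within $\eta$ of its fluid path on $[0,t]$.*

*(b) If an event determined by the path on $[0,t]$ has probability at least $1/2$ for the tilted chain, then its probability for the original chain is at least*
$$\frac14\exp\Big(-w\int_0^t\sum_js_j^2\Big).$$

*Proof.* (a) We may assume $\eta<1$. The fluid path has $x_j\le5\tau_j+3t$ and $z\le3$. Until the chain is at distance $1$ from it, each coordinate jumps at rate at most $20w$. The exponential martingale inequality then gives, for each $\eta'>0$, a bound $2e^{-cw}$ on the probability that the stopped $|M_j|$ exceeds $\eta'$ on $[0,t]$. The drift in (S8) is Lipschitz uniformly in $T$, so Gronwall's inequality finishes the proof.

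(b) Since $\log(1+r)\le r$ and $f_j\ge2w$,
$$(f_j+ws_j)\log\Big(1+\frac{ws_j}{f_j}\Big)-ws_j\le\frac{w^2s_j^2}{f_j}\le\frac{ws_j^2}2 .$$
By Girsanov's formula, the relative entropy $\mathcal H$ of the tilted path law with respect to the original one is at most $\frac w2\int_0^t\sum_js_j^2$. If the event has tilted probability $Q\ge1/2$ and original probability $P$, data processing gives $Q\log(1/P)\le\mathcal H+\log2$. Hence $P\ge e^{-2\mathcal H}/4$. ∎

For $s=0$, bounded initial states, and bounded times, the fluid path differs from the solution of (S4) by $O(1/T)$. Write $U=U_+\cup U_-$.

**Lemma S6 (Escape is rare).** *There is $c_0\in(0,1)$ such that, for large $T$, every initial state in $U$, and every $t\ge0$,*
$$\mathbb P\Big(\max_j|x_j|\ge4\text{ at some time in }[0,t]\Big)\le2N(t+1)e^{-c_0w}.$$

*Proof.* Choose $\eta<1/4$ so that the $2\eta$-neighborhood of $U_\pm^0$ lies in $U_\pm$. Apply Proposition S1(i) and Lemma S5(a) on $[0,t_2]$. Except with probability $2Ne^{-c_0w}$, the chain passes from $U_\mp$ to $U_\pm$ with $\max_j|x_j|<4$, in a time that is at least $1$ and is determined by its initial state. At most $t+1$ such passages cover $[0,t]$. The Markov property and a union bound give the result. ∎

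### S3.3 Return to the cycle

We now show that returning to $U$ is much more likely than escaping from it. Call a state *idle* if
$$|x_j|\ge6\ \text{ for all } j\le n,\qquad z\le-1+\delta_0 .$$
Starting from an idle state, we have $f_N=0$ and $b_1=\dots=b_n=0$ for as long as every $|x_j|$ is at least $4$.

The first lemma uses the fact that one distant coordinate cuts the ring, so that the others can be moved one at a time at small cost.

**Lemma S7 (Moving coordinates one at a time).** *For each $\kappa\in(0,1)$ there is $L\ge10$ such that the following holds for large $T$. Suppose the initial state lies in $\mathcal K'$ and has $|x_i|\ge L$ for some $i\le n$. Choose targets $y_j$, $j\ne i$, in one of two ways:*

*(I) $y_j=-7$ for all $j\ne i$;*

*(II) if $i=n$, $y_j=1-V$ for $j<k$, and $y_k=1+V$.*

*Then, with probability at least $e^{-\kappa w}/4$, all of the following hold at a fixed time $t_3\le L$:*

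- *$z\le-1+\delta_0$, and no $|x_j|$ has increased by more than $L$;*
- *$|x_i|\ge6$, and $x_i$ has its initial sign;*
- *for each $j\ne i$, either $|x_j-y_j|\le V/2$ or $|x_j|\ge6$, and the first alternative holds if $|x_j(0)|\le8$.*

*In case (I) the final state is therefore idle.*

*Proof.* We design a tilt by following the fluid path. Let $t_z=\log(8/\delta_0)$. Treat the indices $j=i+1,\dots,i-1$ in the cyclic order of $\{1,\dots,n\}$, one stage for each.

A stage begins with a wait of length $t_z$, ending at some time $t'$. Put $H=9+2t'$ and $\Delta=4nH^2/\kappa$. During the next $\Delta$ units of time, use
$$s_j=\frac{y_j-x_j(t')}{\Delta}\quad\text{if }|x_j(t')|\le H,\qquad s_j=0\quad\text{otherwise}.$$
After the last stage, wait for a further time $t_z$. The tilt vanishes at all other times.

The total duration $t_3$ does not depend on the state. Put $L=10+3t_3$. Since $|s_j|\le2H/\Delta\le1$, the tilt is allowed, and $\int\sum_js_j^2\le\kappa$.

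Along the fluid path $z\le3$ and $|b_j|\le2$. Each $|x_j|$ increases by at most $3t_3$. The coordinate $x_i$ keeps its sign, because
$$|x_i(t)|\ge Le^{-t_3/T}-2t_3\ge9 .$$

We claim that $b_j=0$ from the time $t'$ of stage $j$ onward. We also claim that, after its stage, $x_j$ stays within $o(1)$ of $y_j$ if it was steered, and has $|x_j|\ge8$ otherwise. The second claim follows from the first, since degradation is negligible on bounded time intervals as $T\to\infty$.

The first claim follows by induction on the stages. The cyclic predecessor of $x_j$ is either $x_i$ or a coordinate whose stage is over. If $j\ge2$, it lies where $\phi=0$, so $b_j=0$. (The target $y_k=1+V$ in case (II) precedes $x_i$, which has no stage.) If $j=1$, the predecessor $x_n$ has $|x_n|\ge6$, so $g=-1$. After the wait, $z+1\le4e^{-t_z}=\delta_0/2$, and so $b_1=0$.

For the same reason, $z+1\le\delta_0/2$ at time $t_3$. A coordinate with $|x_j(0)|\le8$ has $|x_j(t')|\le H$, and is therefore steered. Now apply Lemma S5(a) with $\eta=\min(V/4,\delta_0/2)$, followed by Lemma S5(b). ∎

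The second lemma moves an idle state over a large distance at a cost polynomial in $T$.

**Lemma S8 (Moving an idle state).** *Fix $q\in\mathbb R^n$ with $|q_j|\ge7$ for all $j$. There is $C$ such that the following holds for large $T$. Start from an idle state in $\mathcal K'$ in which each $x_j$ has the sign of $q_j$. With probability at least $T^{-C}$, the state at a fixed time not exceeding $T^2$ is idle and satisfies $\max_j|x_j-q_j|\le1/4$.*

*Proof.* Let $\sigma=1/(2200n)$, and let $r_*$ be the largest power of two not exceeding $\sqrt{T/w}$. A *block of scale* $r\in[1,r_*]$ has duration $t=\sigma wr^2\le T$.

*One block.* Suppose that a block starts with $z\le-1+\delta_0$ and $|x_j|\le6\tau_j$. Let $y_j$ be targets with the same signs as the $x_j$, such that for some constant $A$,
$$|x_j|,|y_j|\ge4+\frac r2,\qquad\big|y_j-x_je^{-t/\tau_j}\big|\le Ar .\tag{S9}$$
Use the constant tilt
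$$s_j=\frac{y_j-x_je^{-t/\tau_j}}{\tau_j(1-e^{-t/\tau_j})} .$$
It satisfies $|s_j|\le2Ar/t$, which is at most $1$ for large $T$. Also $wt\sum_js_j^2\le4nA^2/\sigma$. Each coordinate of the fluid path moves monotonically from $x_j$ to $y_j$.

In the tilted chain the production rate of $X_j$ is at most $7w$ and its mean is at most $10w\tau_j$. Thus $\mathbb E[M_j(t)^2]\le17t/w$. By Doob's inequality, with probability at least $1-1088n\sigma\ge1/2$, we have $|M_j|\le r/8$ throughout the block for all $j\le n$.

Until some coordinate enters $[-4,4]$, the deviation of $x_j$ from the fluid path at time $t'$ is $\int_0^{t'}e^{-(t'-t'')/\tau_j}dM_j(t'')$. Integration by parts bounds this by $2\sup|M_j|\le r/4$. On the event above, therefore, no coordinate enters $[-4,4]$, $z$ does not increase, and the block ends within $r/4$ of $y$. By Lemma S5(b), the original chain does the same with probability at least
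$$p_0=\tfrac14e^{-4nA^2/\sigma}.$$

*Outward blocks.* Use the scales $r=1,2,4,\dots,r_*$, with targets
$$|y_j|=\max\big(|x_j|e^{-t/\tau_j},\ 4+3r\big).$$
Condition (S9) holds with $A=7$, since each block ends with $|x_j|\ge4+2r$.

*Repeated blocks.* Repeat the block of scale $r_*$ with the same rule. Here $t/\tau_j\ge\sigma/(4\rho)$. With $\lambda=e^{-\sigma/(4\rho)}$, each repetition replaces $|x_j|$ by at most $\lambda|x_j|+8r_*$. After $O(\log T)$ repetitions, $|x_j|\le A_0r_*$ for all $j$, where $A_0=9/(1-\lambda)$.

*Inward blocks.* Use the scales $r=r_*,r_*/2,\dots,2$ with targets $|y_j|=4+r$. Finish with one block of scale $1$ and target $y=q$. Condition (S9) holds with $A=\max(A_0,\max_j|q_j|)$.

There are $O(\log T)$ blocks in all. Across them each $|x_j|$ increases by at most $O(r_*\log T)=o(T)$, so the condition $|x_j|\le6\tau_j$ is preserved. By the Markov property, all blocks succeed with probability at least $p_0^{O(\log T)}\ge T^{-C}$. Their total duration is $O(T\log T)$. ∎

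Take $\kappa=c_0/12$, let $L$ be given by Lemma S7, and put
$$\mathcal B=\mathcal K\cap\Big\{\max_j|x_j|\ge L\Big\}.$$

**Proposition S2 (Return).** *There is $C_1$ such that, for large $T$, the chain started anywhere in $\mathcal B$ reaches $U$ by time $3T^2$ with probability at least*
$$p:=T^{-C_1}e^{-c_0w/4}.$$

*Proof.* We require the following six steps to succeed in turn. In each use of Lemma S8, the signs of $q$ are those of the current state. There are only finitely many sign patterns.

1. Use Lemma S7(I) to reach an idle state in $\mathcal K'$.
2. Use Lemma S8 with $|q_j|=L+1$ for $j\le k$ and $|q_n|=7$.
3. Use Lemma S7(I) with $i=1$. The result is an idle state with $x_n<0$.
4. Use Lemma S8 with $|q_j|=7$ for $j\le k$ and $q_n=-L-1$.
5. Use Lemma S7(II). The result is a launch state with $|x_n|\le2L+2$.
6. By Proposition S1(ii) and Lemma S5(a), the chain now enters $U_+$ within a bounded time, with probability at least $1/2$.

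The product of the six probability bounds is at least $2^{-7}T^{-2C}e^{-3\kappa w}$, and $3\kappa=c_0/4$. ∎

### S3.4 Stationary moments and proof of Theorem 1

Put $t^*=e^{c_0w/2}$. We bound the expected time spent in $\mathcal B$ during $[0,t^*]$, from an arbitrary initial state.

Until the chain hits $U$, start a trial of length $3T^2$ whenever the chain is in $\mathcal B$ and no trial is running. By Proposition S2 and the strong Markov property, the expected number of trials is at most $1/p$. So the expected time spent in $\mathcal B$ before hitting $U$ is at most $3T^2/p$.

By Lemma S6, the expected time spent in $\mathcal B$ after hitting $U$, and before $t^*$, is at most
$$t^*\cdot2N(t^*+1)e^{-c_0w}\le4N .$$
Starting the chain from $\pi$, we obtain $t^*\pi(\mathcal B)\le3T^2/p+4N$. Hence, for large $T$,
$$\pi(\mathcal B)\le T^{C_1+3}e^{-c_0w/4}=T^{\,C_1+3-c_0K/4}.$$

Neither $c_0$ nor $C_1$ depends on $K$. By this bound and (S7), we can fix $K$ so large that, for large $T$,
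$$\pi\Big(\max_j|x_j|\ge L\Big)\le\pi(\mathcal B)+\pi(\mathcal K^c)\le T^{-4}.$$
The Cauchy–Schwarz inequality and (S7) now give
$$\mathbb E_\pi[x_j^2]\le L^2+\big(\mathbb E_\pi[x_j^4]\big)^{1/2}\,T^{-2}\le C_2,\qquad j\le n .$$
Thus $\operatorname{Var}_\pi(X_j)\le C_2w^2$, while $\mathbb E_\pi[X_j]\ge w(4\tau_j-\sqrt{C_2})\ge wT$ for large $T$. We conclude that
$$F_j\le\frac{C_2w}{T}=C_2K\,\frac{\log T}{T},\qquad j=1,\dots,N-1 .$$
In the original time units $T=\min_{j<N}\tau_j/\tau_N$, and Theorem 1 follows. ∎
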